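\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sym}{\mathbf{Sym}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\odd}{[n\text{ odd}]}

\begin{document}

\title{The Geometric Entanglement of the Critical XXZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric entanglement of a quantum state measures its distance from the set of product states. For the ground state of the critical XXZ chain, numerical work indicates that it is a linear function of the length up to a vanishing error, and St\'ephan, Misguich and Alet predicted in 2010 that the constant term is given by an Affleck--Ludwig boundary entropy. We prove this prediction for every anisotropy $-1<\Delta\le1$. More precisely, we identify a closest product state for every even length, express its overlap with the ground state as a ratio of two determinants, and determine the overlap up to a factor $1+o(1)$. The entanglement per site is an explicit integral, which we evaluate for $\Delta=0$, $1/2$ and $1$.
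\end{abstract}

\section{Introduction}

The ground state of the XXZ chain has been known in Bethe ansatz form since the work of Yang and Yang \cite{YY66}. How well it can be approximated by a product state is a more recent question, which arose from the use of this quantity as a measure of entanglement \cite{WG03}. It involves an optimisation over all product states as well as a sum of exponentially many components of the Bethe vector. Shi, Or\'us, Fj{\ae}restad and Zhou \cite{SOFZ10} studied it numerically and suggested that the first finite-size correction is universal. St\'ephan, Misguich and Alet \cite{SMA10} then predicted the value of this correction from boundary conformal field theory. We prove their prediction in the whole critical regime, and we also determine the leading term.

Throughout the paper, $L=2n\ge4$ is even and $\Delta=\cos\gamma$ with $0\le\gamma<\pi$.

\begin{definition}
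The \emph{XXZ chain} of length $L$ is the operator
\[
H\coloneqq\sum_{j=0}^{L-1}\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\,\sigma^z_j\sigma^z_{j+1}\right)
\]
on $(\C^2)^{\otimes L}$, where $\sigma_j^x,\sigma_j^y,\sigma_j^z$ are the Pauli matrices at the site $j$ and sites are read modulo $L$. Its \emph{ground state} $\Psi$ is a unit eigenvector for the smallest eigenvalue.
\end{definition}

The ground state is unique up to a phase, and it lies in the span of the configurations with exactly $n$ down spins; see \cite{AL86} or \cite[Section~2.5]{Tas20}.

\begin{definition}
A \emph{product state} is a vector $\Phi=\phi_0\otimes\dots\otimes\phi_{L-1}$ with unit vectors $\phi_j\in\C^2$. The \emph{geometric entanglement} of the chain is
\[
\mathcal{E}_L\coloneqq-\log_2\max_{\Phi}|\langle\Phi,\Psi\rangle|^2,
\]
where the maximum is taken over all product states. A maximiser is called a \emph{closest product state}.
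\end{definition}

We write $|{\rightarrow}\rangle$ and $|{\leftarrow}\rangle$ for $(|{\uparrow}\rangle\pm|{\downarrow}\rangle)/\sqrt2$. The computations of Or\'us and Wei \cite{OW10} indicate that $|{\rightarrow\leftarrow\dots\rightarrow\leftarrow}\rangle$ is a closest product state. On this basis, it is predicted in \cite[(3)--(6)]{SMA10} that the constant term of $\mathcal{E}_L$ for $|\Delta|<1$ is $1-\log_2R$, where
\[
R\coloneqq\sqrt{2-2\gamma/\pi}
\]
is the compactification radius. (The parameter $\Delta$ has the opposite sign there.) The prediction was confirmed in \cite{SMA10} for free fermions, that is, for $\Delta=0$, by means of a product formula from \cite{WDMVG05}.

The closest earlier work in the interacting case is by Brockmann and St\'ephan \cite{BS17}. Starting from a determinant formula in \cite{BDWC14}, they used nonlinear integral equations to derive the asymptotics of the overlap of $\Psi$ with the N\'eel state $|{\uparrow\downarrow\dots\uparrow\downarrow}\rangle$ for $4\mid L$. For $|\Delta|<1$, this state corresponds to a different conformal boundary condition. For $\Delta=1$, the two overlaps agree by rotational symmetry, and the formula below coincides with theirs.

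In order to state our result, we set
\begin{equation}\label{eq:u}
u(x)\coloneqq\frac{1+\tan^2(\gamma/2)\coth^2(\gamma x/\pi)}{1+\tan^2(\gamma/2)\tanh^2(\gamma x/\pi)}
\qquad\text{and}\qquad
\beta\coloneqq\frac1{2\pi}\int_0^\infty\frac{\log u(x)}{\cosh x}\,dx.
\end{equation}
Here and below, formulae at $\gamma=0$ are understood as limits; thus $u(x)=1+\pi^2/(4x^2)$ in that case.

\begin{theorem}\label{thm:main}
Let $-1<\Delta\le1$. Then $|{\rightarrow\leftarrow\dots\rightarrow\leftarrow}\rangle$ is a closest product state for every even $L\ge4$. Moreover, as $L\to\infty$ through even integers,
\[
\mathcal{E}_L=\left(1-\frac{\beta}{\log2}\right)L+1-\log_2R+o(1).
\]
\end{theorem}

We shall see that the second assertion is equivalent to
\begin{equation}\label{eq:l1}
\|\Psi\|_1^2=\left(\frac R2+o(1)\right)e^{\beta L},
\end{equation}
where $\|\Psi\|_1$ is the sum of the absolute values of the components of $\Psi$ in the basis of spin configurations. Hence we also obtain the predicted constant term of the R\'enyi entropy of index $1/2$ of the distribution of configurations; see \cite{SFMP09} and \cite[(11)]{SMA10}. We make no claim about the rate at which the error term decays.

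The proof has four steps. In Section~\ref{sec:closest}, we solve the optimisation problem by expanding the ground state in terms of perfect matchings. This leaves us with the sum of the components of a Bethe vector, which we write as a determinant in Section~\ref{sec:sum}. In Section~\ref{sec:roots}, we construct the Bethe roots of the ground state together with estimates that remain valid at the outermost roots. These estimates give the asymptotics in Section~\ref{sec:asymptotics}. Special values of $\beta$ are computed in Section~\ref{sec:values}.

\section{The Closest Product State}\label{sec:closest}

Let $U$ be the product of the $\sigma^z_j$ over all odd $j$, and let $\chi\coloneqq|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$. On the sites $j$ and $j+1$, let $P_j$ exchange the two spins and let $E_j$ act as $|\chi\rangle\langle\chi|$. The operators $2P_j$ and $2E_j$ are equal to $\id+\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\pm\sigma^z_j\sigma^z_{j+1}$, respectively. Therefore,
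\begin{equation}\label{eq:T}
T\coloneqq L\id-UHU=\sum_{j=0}^{L-1}\bigl((1-\Delta)P_j+(1+\Delta)E_j\bigr).
\end{equation}
This is the decomposition behind the loop representations of T\'oth \cite{Tot93}, Aizenman and Nachtergaele \cite{AN94} and Ueltschi \cite{Uel13}.

From now on, we restrict $T$ to the span of the configurations with $n$ down spins. There it is an irreducible nonnegative matrix with positive diagonal. By the Perron--Frobenius theorem, we may choose the phase of $\Psi$ such that $\Omega\coloneqq U\Psi$ has positive components.

\begin{lemma}\label{lem:closest}
Every product state $\Phi$ satisfies $|\langle\Phi,\Psi\rangle|\le2^{-L/2}\|\Psi\|_1$, and equality holds for $\Phi=|{\rightarrow\leftarrow\dots\rightarrow\leftarrow}\rangle$.
\end{lemma}

\begin{proof}
For a perfect matching $M$ of the $L$ sites, with crossings allowed, let $v_M$ be the tensor product of one copy of $\chi$ for each pair of $M$. The operator $P_j$ permutes these vectors. If $\{j,j+1\}\in M$, then $E_jv_M=2v_M$. Otherwise, $E_jv_M=v_{M'}$, where $M'$ arises from $M$ by matching $j$ with $j+1$ and their two former partners with each other.

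The coefficients in \eqref{eq:T} are nonnegative, so $T$ preserves the convex cone generated by the $v_M$. This cone is closed, and $T^mv_M/\|T^mv_M\|$ converges to $\Omega$. Hence $\Omega=\sum_Mc_Mv_M$ with $c_M\ge0$.

If $\phi_j=a_j|{\uparrow}\rangle+b_j|{\downarrow}\rangle$, the Cauchy--Schwarz inequality gives
\[
|\langle\Phi,v_M\rangle|=\prod_{\{i,j\}\in M}|a_ib_j+b_ia_j|\le1.
\]
For $\Phi_0\coloneqq|{\rightarrow\dots\rightarrow}\rangle$, all of the inner products $\langle\Phi_0,v_M\rangle$ are equal to $1$. It follows that
\[
|\langle\Phi,\Omega\rangle|\le\sum_Mc_M=\langle\Phi_0,\Omega\rangle=2^{-L/2}\|\Psi\|_1.
\]
Finally, $U$ permutes the product states and maps $\Phi_0$ to $|{\rightarrow\leftarrow\dots\rightarrow\leftarrow}\rangle$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:main} and reduces the second one to \eqref{eq:l1}.

\section{The Sum of the Components of a Bethe Vector}\label{sec:sum}

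\subsection{Bethe vectors}

Let $\sym_\bz$ denote the sum over all permutations of the variables $\bz=(z_1,\dots,z_n)$. For integers $k_1<\dots<k_n$, we define
\[
\psi_\bz(\bk)\coloneqq\sym_\bz\Bigl(\prod_{i<j}f(z_i,z_j)\prod_{i}z_i^{k_i}\Bigr),
\qquad\text{where}\quad
f(z,z')\coloneqq\frac{1+zz'+2\Delta z}{z'-z}.
\]
We regard $\psi_\bz$ as a vector whose component at the configuration with down spins in the positions $0\le k_1<\dots<k_n\le L-1$ is $\psi_\bz(\bk)$. Next, we introduce the odd functions
\[
p(x)\coloneqq2\arctan\left(\cot\frac\gamma2\,\tanh\frac{\gamma x}\pi\right),\qquad
\theta(x)\coloneqq2\arctan\left(\cot\gamma\,\tanh\frac{\gamma x}\pi\right).
\]
They tend to $\pi-\gamma$ and $\pi-2\gamma$ as $x\to\infty$, and their derivatives are
\begin{equation}\label{eq:derivatives}
p'(x)=\frac{(2\gamma/\pi)\sin\gamma}{\cosh(2\gamma x/\pi)-\cos\gamma},\qquad
K(x)\coloneqq\theta'(x)=\frac{(2\gamma/\pi)\sin2\gamma}{\cosh(2\gamma x/\pi)-\cos2\gamma}.
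\end{equation}
Put $z_j=e^{\ii p(x_j)}$. For distinct real $x_j$ and $x_l$, the value $f(z_j,z_l)$ is finite. It is also nonzero, because $z_j^{-1}+z_l+2\Delta$ has positive real part. The addition theorems yield
\begin{equation}\label{eq:S}
S(z_j,z_l)\coloneqq\frac{f(z_j,z_l)}{f(z_l,z_j)}=-e^{\ii\theta(x_j-x_l)}.
\end{equation}

\begin{definition}
Given real numbers $x_1,\dots,x_n$, let $Z(x)\coloneqq Lp(x)-\sum_{l=1}^n\theta(x-x_l)$. The \emph{Bethe equations} are
\begin{equation}\label{eq:Bethe}
Z(x_j)=2\pi q_j,\qquad q_j\coloneqq j-\tfrac{n+1}2,\qquad 1\le j\le n.
\end{equation}
A solution is \emph{admissible} if $x_1<\dots<x_n$ and $x_{n+1-j}=-x_j$ for all $j$. Its \emph{Gaudin matrix} is the Jacobian matrix of the system \eqref{eq:Bethe}, namely
\[
G\coloneqq\bigl(\delta_{j,l}Z'(x_j)+K(x_j-x_l)\bigr)_{1\le j,l\le n}.
\]
\end{definition}

By \eqref{eq:S}, the Bethe equations imply $z_j^L=\prod_{l\ne j}S(z_j,z_l)$. The first part of the next theorem is the coordinate Bethe ansatz \cite{YY66}. The second part is the norm formula of Gaudin, McCoy and Wu \cite{GMW81}, proved by Korepin \cite{Kor82}.

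\begin{theorem}\label{thm:norm}
For an admissible solution, $T\psi_\bz$ is a multiple of $\psi_\bz$, and
\[
\sum_{0\le k_1<\dots<k_n<L}|\psi_\bz(\bk)|^2=\frac{\det G}{\prod_jp'(x_j)}\prod_{j<l}|f(z_j,z_l)|^2.
\]
\end{theorem}

Let $\Pi$ be the permutation matrix of $j\mapsto n+1-j$. It commutes with $G$, and we denote by $G^\pm$ the restriction of $G$ to the $(\pm1)$-eigenspace of $\Pi$. We write $\odd$ for $1$ if $n$ is odd and for $0$ otherwise. The aim of this section is the following formula.

\begin{theorem}\label{thm:overlap}
For an admissible solution with $\det G\ne0$,
\[
\frac{\left|\sum_\bk\psi_\bz(\bk)\right|^2}{\sum_\bk|\psi_\bz(\bk)|^2}=p'(0)^{-\odd}\,\frac{\det G^+}{\det G^-}\prod_{x_j>0}u(x_j),
\]
where both sums range over $0\le k_1<\dots<k_n<L$.
\end{theorem}

Overlap formulae of this form were conjectured for all two-site product states by Pozsgay \cite{Poz18}. The strategy of deducing them from the poles of the overlap, in the manner of \cite{Kor82}, is due to Jiang and Pozsgay \cite{JP20}; see also \cite{GP21}. We give a complete proof of the case that we need, in which a Littlewood-type identity locates the poles.

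\subsection{A sum over subsets}

By summing geometric series, we see that the sum of $\psi_\bz(\bk)$ over $0\le k_1<\dots<k_n$ is the rational function
\begin{equation}\label{eq:ell}
\ell(\bz)\coloneqq\sym_\bz\Bigl(\prod_{i<j}f(z_i,z_j)\prod_{i}\frac{z_i^{i-1}}{1-z_i\cdots z_n}\Bigr).
\end{equation}
Since $f(1/z',1/z)=f(z,z')$, the sum over $k_1<\dots<k_n\le-1$ is $\ell^*(\bz)\coloneqq(z_1\cdots z_n)^{-1}\ell(z_1^{-1},\dots,z_n^{-1})$. For $n=0$, both functions are $1$. The polynomials $\psi_\bz(\bk)$ are modified Robbins polynomials, and Fischer and H\"ongesberg \cite[Theorem~1.1]{FH25} evaluated their sum.

\begin{theorem}\label{thm:Littlewood}
With $w=2\Delta$, we have
\[
\ell(\bz)=\prod_{i}\frac1{1-z_i}\prod_{i<j}\frac{z_i+z_j+wz_iz_j}{z_j-z_i}\;
\operatorname*{Pf}_{i<j}\left(\frac{(z_j-z_i)(1+(1+w)z_iz_j)}{(z_i+z_j+wz_iz_j)(1-z_iz_j)}\right),
\]
where, for odd $n$, the triangular array is extended by an initial row of ones.
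\end{theorem}

In particular, the apparent poles of \eqref{eq:ell} that involve three or more variables cancel.

We now split the bounded sum into two half-infinite ones, indexed by complementary sets of variables. This device was used for alternating sign trapezoids in \cite{Fis19,Hon22}. For index sets $I$ and $J$, we write $\bz|_I\coloneqq(z_i)_{i\in I}$, $z_I\coloneqq\prod_{i\in I}z_i$ and $f(I,J)\coloneqq\prod_{i\in I,j\in J}f(z_i,z_j)$, and $\bar I$ denotes the complement of $I$. With further variables $\ba=(a_1,\dots,a_n)$, we define
\[
B(\bz;\ba)\coloneqq\sum_{I\sqcup J=\{1,\dots,n\}}a_J\,f(I,J)\,\ell(\bz|_I)\,\ell^*(\bz|_J).
\]

\begin{lemma}\label{lem:B}
Let $n\ge1$. The rational function $B$ has the following properties.
\begin{enumerate}
\item[(a)] For every integer $m\ge n$, we have $\sum_{0\le k_1<\dots<k_n<m}\psi_\bz(\bk)=B(\bz;z_1^m,\dots,z_n^m)$.
\item[(b)] $B$ vanishes under the substitution $a_j=\prod_{l\ne j}S(z_j,z_l)$, $1\le j\le n$.
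\item[(c)] $B\prod_i(1-z_i)\prod_{i<j}(1-z_iz_j)(z_j-z_i)$ is a Laurent polynomial.
\item[(d)] Let $b=\{i\}$ and $r_b\coloneqq1$, or let $b=\{i,j\}$ and $r_b\coloneqq(2+2\Delta)/((1-z_i)(1-z_j))$. Then
\[
(1-z_b)B(\bz;\ba)\big|_{z_b=1}=r_b\,(1-a_b)\,f(\bar b,b)\,B(\bz|_{\bar b};\ba'),
\]
where $a'_h\coloneqq a_h\prod_{l\in b}S(z_h,z_l)^{-1}$ for $h\in\bar b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $Y_r\coloneqq z_{r+1}\cdots z_n$ for $0\le r\le n$. The partial fraction formula for the complete homogeneous symmetric polynomial $h_{m-n}$ gives
\[
\sum_{0\le k_1<\dots<k_n<m}\prod_iz_i^{k_i}=h_{m-n}(Y_0,\dots,Y_n)\prod_iz_i^{i-1}
=\sum_{r=0}^n\frac{Y_r^{m-n}\prod_iz_i^{i-1}}{\prod_{j\ne r}(1-Y_j/Y_r)}.
\]
The term with index $r$ is the product of $Y_r^m$ and the two rational functions obtained by summing monomials over $0\le k_1<\dots<k_r$ and over $k_{r+1}<\dots<k_n\le-1$. We multiply by $\prod_{i<j}f(z_i,z_j)$ and symmetrise, grouping the permutations according to the set $I$ of variables in the first $r$ positions.

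(b) Increasing all $k_i$ by $1$ multiplies $\psi_\bz(\bk)$ by $z_1\cdots z_n$. If we multiply the sum in (a) by $1-z_1\cdots z_n$, only the terms with $k_1=0$ or $k_n=m$ therefore survive. With $J=\{1,\dots,n\}\setminus\{j\}$, this gives
\[
(1-z_1\cdots z_n)B(\bz;\ba)=\sum_{j=1}^n\bigl(f(\{j\},J)-a_jf(J,\{j\})\bigr)\,z_J\,B\bigl(\bz|_J;(a_i/z_i)_{i\in J}\bigr)
\]
whenever $a_i=z_i^m$ for all $i$. The sequences of $m$th powers of distinct monomials are linearly independent over $\C(\bz)$, so the identity holds for indeterminate $\ba$. The substitution annihilates each summand.

(c) This is immediate from Theorem~\ref{thm:Littlewood}.

(d) The terms of \eqref{eq:ell} that have a pole along $z_b=1$ are those in which $b$ occupies the last $|b|$ positions. Together with the cases $n=1,2$ of Theorem~\ref{thm:Littlewood}, this shows that, at $z_b=1$,
\[
(1-z_b)\,\ell(\bz)=r_b\,f(\bar b,b)\,\ell(\bz|_{\bar b}),\qquad
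(1-z_b)\,\ell^*(\bz)=-r_b\,f(b,\bar b)\,\ell^*(\bz|_{\bar b}).
\]
The second equation follows from the first by inverting the variables. In $B$, only the terms with $b\subseteq I$ or $b\subseteq J$ contribute, and their sum is
\[
r_b(1-a_b)\sum_{I\sqcup J=\bar b}a_J\,f(I,b)f(b,J)f(I,J)\,\ell(\bz|_I)\,\ell^*(\bz|_J).
\]
It remains to observe that $a_Jf(I,b)f(b,J)=a'_Jf(\bar b,b)$.
\end{proof}

\subsection{The limit of symmetric roots}

Fix distinct real numbers $\xi_1,\dots,\xi_n$ that form a set invariant under negation. The indices split into \emph{blocks}: the pairs $\{j,l\}$ with $\xi_j=-\xi_l$ and, if $n$ is odd, the singleton $\{j\}$ with $\xi_j=0$. For blocks $b$ and $c$, we set
\[
p'_c\coloneqq p'(\xi_j),\qquad K_{cb}\coloneqq\sum_{l\in b}K(\xi_j-\xi_l),
\]
where the choice of $j\in c$ is irrelevant. We consider $B$ as a function of the complex variables $x_j$ and $a_j$, with $z_j=e^{\ii p(x_j)}$, near the \emph{base point}
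\[
x_j=\xi_j,\qquad a_j=\prod_{l\ne j}\bigl(-e^{\ii\theta(\xi_j-\xi_l)}\bigr).
\]
For distinct blocks, $|b||c|$ is even. Since $\theta$ is odd, \eqref{eq:S} shows that $f(b,c)=f(c,b)$ and $a_b=z_b=1$ at the base point. The functions $\varepsilon_b\coloneqq\log z_b$ and $\eta_b\coloneqq\log a_b$ vanish there, and they form part of a local coordinate system.

\begin{lemma}\label{lem:limit}
Suppose that we approach the base point in such a way that $\varepsilon_b\ne0$ and $\eta_b/\varepsilon_b\to m_b\in\C$ for every block $b$. Then $B$ tends to
\begin{equation}\label{eq:limit}
\det W\prod_br_b\prod_{\{b,c\}}f(b,c),
\qquad\text{where}\quad
W_{cb}\coloneqq\begin{cases}K_{cb}/p'_c,&c\ne b,\\ m_c-\sum_{d\ne c}K_{cd}/p'_c,&c=b.\end{cases}
\end{equation}
The products are evaluated at the base point, and the second one ranges over unordered pairs of distinct blocks.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:B}(c), the function $\widetilde B\coloneqq B\prod_b\varepsilon_b$ is holomorphic near the base point. By (d), it vanishes on $\{\varepsilon_b=\eta_b=0\}$ for each $b$. Hence every monomial of its Taylor series is divisible by $\varepsilon_b$ or $\eta_b$ for each $b$, and we can write
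\[
\widetilde B=\sum_{\mathcal{S}}g_{\mathcal{S}}\prod_{b\in\mathcal{S}}\eta_b\prod_{b\notin\mathcal{S}}\varepsilon_b,
\]
where $\mathcal{S}$ runs over the sets of blocks and the $g_{\mathcal{S}}$ are holomorphic. Thus the limit exists, and it is the polynomial $\mathcal{D}(\mathbf{m})\coloneqq\sum_{\mathcal{S}}g_{\mathcal{S}}\prod_{b\in\mathcal{S}}m_b$, with $g_{\mathcal{S}}$ evaluated at the base point. We identify it by induction on the number of blocks. The case of no blocks is trivial.

First, let $x_j=\xi_j+t$ for all $j$ and keep $\ba$ fixed. Then $\eta_b=0$ and $\varepsilon_b=\ii|b|p'_bt+O(t^2)$. The differences $x_j-x_l$ are unchanged, so $B=0$ by Lemma~\ref{lem:B}(b). Therefore, $\mathcal{D}(\mathbf{0})=0$. The expression \eqref{eq:limit} also vanishes at $\mathbf{m}=\mathbf{0}$, because the row sums of $W$ are then zero.

Next, fix a block $b$. We restrict $\widetilde B$ to $\varepsilon_b=0$ and divide by $\eta_b\prod_{c\ne b}\varepsilon_c$. By Lemma~\ref{lem:B}(d),
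\[
\sum_{\mathcal{S}\ni b}g_{\mathcal{S}}\prod_{c\in\mathcal{S}\setminus\{b\}}\frac{\eta_c}{\varepsilon_c}
=\frac{e^{\eta_b}-1}{\eta_b}\,r_b\,f(\bar b,b)\,B(\bz|_{\bar b};\ba').
\]
We take $x_j=\xi_j$ for $j\in b$ and $x_j=\xi_j+t$ otherwise, and we let $\ba$ tend to its base value with $\eta_b=t$ and $\eta_c=m_c\varepsilon_c$ for $c\ne b$. As $t\to0$, the left-hand side tends to $\partial\mathcal{D}/\partial m_b$. The arguments on the right-hand side approach the base point of the system without $b$, and
\[
\log a'_c=\eta_c-\ii|c|K_{cb}\,t+O(t^2).
\]
Hence the induction hypothesis applies with the parameters $m_c-K_{cb}/p'_c$. The corresponding matrix is $W$ with row and column $b$ deleted, and its determinant is $\partial\det W/\partial m_b$. So $\mathcal{D}$ and \eqref{eq:limit} have the same partial derivatives and the same value at $\mathbf{0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
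Let $(\xi_j)$ be the given solution, and put $x_j=\xi_j+t$ and $a_j=z_j^L$. By the Bethe equations, we approach the base point as $t\to0$, and $m_b=L$ for all $b$. For these values, $(p'_cW_{cb})$ is the matrix of $G^+$ in the basis of indicator vectors of the blocks. Lemmas~\ref{lem:B}(a) and \ref{lem:limit} thus give
\[
\sum_\bk\psi_\bz(\bk)=\frac{\det G^+}{\prod_bp'_b}\prod_br_b\prod_{\{b,c\}}f(b,c).
\]
We divide the squared modulus by the expression in Theorem~\ref{thm:norm} and use $\det G=\det G^+\det G^-$. The factors $f$ between different blocks cancel. A singleton leaves the factor $1/p'(0)$. A pair with the variables $z=e^{\ii p(x)}$ and $1/z$ leaves
\begin{equation}\label{eq:pair}
\left|\frac{r_b}{f(z,1/z)}\right|^2=\frac{(1+\Delta)^2\cot^2(p(x)/2)}{1+2\Delta\cos p(x)+\Delta^2}
=\frac{1+\cot^2(p(x)/2)}{1+\tan^4(\gamma/2)\tan^2(p(x)/2)}=u(x).\qedhere
\end{equation}
\end{proof}

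For example, let $L=4$ and $\Delta=1$. Then $p(x_2)=\pi/3$, $u(x_2)=4$ and $\det G^+/\det G^-=4/3$. The six components of $\psi_\bz$ are $2,2,2,2,4,4$, and both sides in Theorem~\ref{thm:overlap} are equal to $16/3$.

\section{The Bethe Roots of the Ground State}\label{sec:roots}

The limiting density of the roots is known \cite{Koz18,DKKMT22}. To control determinants, we need in addition a lower bound on $Z'$ at every root, including the outermost ones, which escape to infinity. For $\gamma\ge\pi/2$, we use the convexity argument of \cite{YY66}. For $\gamma<\pi/2$, we continue the solution in $\gamma$ under an a priori bound, a method also used in \cite{DKKMT22}.

\subsection{An integral equation}

We set
\[
\kappa\coloneqq\frac K{2\pi},\qquad\rho(x)\coloneqq\frac1{2\pi\cosh x},\qquad F(x)\coloneqq\int_0^x\rho(t)\,dt.
\]
Then $\sin(2\pi F(x))=\tanh x$, $\cos(2\pi F(x))=2\pi\rho(x)$ and $F(\infty)=1/4$. For the Fourier transform $\hat g(\omega)=\int g(x)e^{\ii\omega x}dx$, and with $\tau=\pi\omega/2$, we have the standard formulae
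\[
\frac{\widehat{p'}}{2\pi}=\frac{\sinh((\pi-\gamma)\tau/\gamma)}{\sinh(\pi\tau/\gamma)},\qquad
\hat\kappa=\frac{\sinh((\pi-2\gamma)\tau/\gamma)}{\sinh(\pi\tau/\gamma)},\qquad
\hat\rho=\frac1{2\cosh\tau}.
\]
They imply $(1+\hat\kappa)\hat\rho=\widehat{p'}/2\pi$, and hence $p/2\pi=F+\kappa*F$. Note also that $1+\hat\kappa(0)=R^2$. We define the even function $Q$ by
\[
\hat Q\coloneqq\frac{\hat\kappa}{1+\hat\kappa}=\frac{\sinh((\pi-2\gamma)\tau/\gamma)}{\sinh((\pi-\gamma)\tau/\gamma)}\,\hat\rho.
\]
It is a Schwartz function if $\gamma>0$. If $0\le\gamma\le\pi/2$, the quotient in front of $\hat\rho$ is the Fourier transform of a nonnegative function of integral $(\pi-2\gamma)/(\pi-\gamma)\le1$. Consequently,
\begin{equation}\label{eq:Q}
\|Q\|_1\le\|\rho\|_1=\frac12\quad\text{and}\quad\|Q'\|_1\le\|\rho'\|_1=\frac1\pi\qquad\text{for }0\le\gamma\le\frac\pi2.
\end{equation}

To an admissible solution, we associate the bounded odd functions
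\[
N(x)\coloneqq\frac12\sum_{j=1}^n\sgn(x-x_j),\qquad s\coloneqq N-\frac Z{2\pi},\qquad y\coloneqq LF-\frac Z{2\pi}.
\]
The definition of $Z$ reads $Z/2\pi=LF+\kappa*(LF-N)$, that is, $y=\kappa*(s-y)$. Solving for $y$, we obtain
\begin{equation}\label{eq:y}
y=Q*s,\qquad N-LF=s-y,\qquad \frac{Z'}{2\pi}=L\rho-Q'*s.
\end{equation}
By \eqref{eq:Bethe}, the function $s$ jumps from $-1/2$ to $1/2$ at each root. So $|s|\le1/2$ between two consecutive roots if $Z$ is increasing there. Moreover, $Z(\pm\infty)=\pm n\pi$, so $s(\pm\infty)=0$.

\subsection{Construction of the roots}

\begin{lemma}\label{lem:bootstrap}
Let $0\le\gamma\le\pi/2$, and let $X>0$ be defined by $L(1/4-F(X))=9/40$. Suppose that an admissible solution satisfies $\|s\|_\infty\le11/20$. Then all roots lie in $[-X,X]$, and on this interval
\begin{equation}\label{eq:edge}
L\rho\ge\frac15\qquad\text{and}\qquad\frac{Z'}{2\pi}\ge\frac{L\rho}{10}.
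\end{equation}
Moreover, $\|s\|_\infty\le1/2$, and $G$ is positive definite.
\end{lemma}

\begin{proof}
By \eqref{eq:Q} and \eqref{eq:y}, we have $|y|\le11/40$ and $|y'|\le11/(20\pi)<9/50$. Consider the decreasing function $h\coloneqq L(1/4-F)$. The last Bethe equation gives $h(x_n)=1/2-y(x_n)\ge9/40$, so $x_n\le X$. On $[0,X]$, we have $9/40\le h\le L/4$. Since $L\ge4$, it follows that
\[
L\rho=\frac L{2\pi}\sin\frac{2\pi h}L\ge\frac L{2\pi}\sin\frac{9\pi}{20L}\ge\frac2\pi\sin\frac{9\pi}{80}>\frac15.
\]
Thus $Z'/2\pi\ge L\rho-9/50\ge L\rho/10$, which proves \eqref{eq:edge}.

In particular, $|s|\le1/2$ on $[x_1,x_n]$ and $s\le1/2$ on $[x_n,X]$. For $x>x_n$, we have $s=h+y\ge-11/40$, and for $x>X$ also $s\le9/40+11/40=1/2$. As $s$ is odd, $\|s\|_\infty\le1/2$.

Finally, $\hat\kappa\ge0$, so the matrix $(K(x_j-x_l))$ is positive semidefinite. Adding the positive diagonal entries $Z'(x_j)$ yields $G$.
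\end{proof}

\begin{lemma}\label{lem:roots}
For every $0\le\gamma<\pi$, there is an admissible solution such that $\|s\|_\infty\le1/2$, $Z'>0$ on $[x_1,x_n]$, $G$ is positive definite, and $\psi_\bz$ is a nonzero multiple of $\Omega$.
\end{lemma}

\begin{proof}
First, let $\gamma\ge\pi/2$, so that $K\le0$. The Bethe equations describe the critical points of
\[
\mathcal{Y}\coloneqq\sum_j\Bigl(L\int_0^{x_j}p-2\pi q_jx_j\Bigr)-\sum_{j<l}\int_0^{x_j-x_l}\theta.
\]
Its Hessian $G$ has the positive definite quadratic form $L\sum_jp'(x_j)v_j^2+\sum_{j<l}|K(x_j-x_l)|(v_j-v_l)^2$. Since $2\sum_jq_jx_j=\sum_{j<l}(x_l-x_j)$, we have, for fixed $L$ and $\gamma$,
\[
\mathcal{Y}\ge(\pi-\gamma)\Bigl(L\sum_j|x_j|-2\sum_{j<l}|x_j-x_l|\Bigr)-O(1)\ge2(\pi-\gamma)\sum_j|x_j|-O(1).
\]
Hence there is exactly one solution. It is symmetric by uniqueness and continuous in $\gamma$ by the implicit function theorem. As $Z'>0$ on $\R$, the solution is ordered and $\|s\|_\infty\le1/2$.

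Next, we continue this solution from $\pi/2$ down to $0$. Call a solution for $\gamma\in[0,\pi/2]$ \emph{good} if it is admissible and $\|s\|_\infty\le1/2$. The functions $p$ and $\theta$ depend continuously on $\gamma$ in the supremum norm, so $\|s\|_\infty$ depends continuously on $\gamma$ and the ordered roots.

At a good solution, $G$ is invertible by Lemma~\ref{lem:bootstrap}. Hence a unique local branch of solutions passes through it. Nearby solutions on this branch are ordered, they are symmetric by local uniqueness, and they satisfy $\|s\|_\infty\le11/20$. By Lemma~\ref{lem:bootstrap}, they are good. On the other hand, the set of pairs consisting of a parameter $\gamma$ and a good solution is compact: the roots stay in $[-X,X]$, and they cannot merge in a limit because the $q_j$ are distinct. The projection of this set to $[0,\pi/2]$ is thus a local homeomorphism from a nonempty compact space, and so it is a covering map. The solution at $\pi/2$ therefore extends to a continuous family of good solutions on $[0,\pi/2]$.

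We now have a continuous family on $[0,\pi)$. By Theorem~\ref{thm:norm}, $\psi_\bz$ is a nonzero eigenvector of the symmetric matrix $T$. The largest eigenvalue of $T$ is simple, so $|\langle\Omega,\psi_\bz\rangle|/\|\psi_\bz\|$ is continuous in $\gamma$ and takes only the values $0$ and $1$. At $\gamma=\pi/2$, we have $z_j=e^{2\pi\ii q_j/L}$, and $\psi_\bz(\bk)$ is proportional to $\det(z_j^{k_i})$, hence to the positive vector $\prod_{i<j}\sin(\pi(k_j-k_i)/L)$. So the value is $1$ for all $\gamma$.
\end{proof}

\subsection{Distribution of the roots}

From now on, $\gamma$ is fixed, the $x_j$ are the roots from Lemma~\ref{lem:roots}, and $L\to\infty$. The letter $C$ denotes constants that depend only on $\gamma$. We introduce the measure
\[
\nu_L\coloneqq\sum_{j=1}^n\frac{2\pi}{Z'(x_j)}\,\delta_{x_j}.
\]

\begin{lemma}\label{lem:distribution}
The following statements hold.
\begin{enumerate}
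\item[(a)] The functions $y$, $y'$ and $N-LF$ are bounded by $C$. In particular, $L^{-1}\sum_j\delta_{x_j}$ converges weakly to $\rho(x)\,dx$.
\item[(b)] We have $y\to0$ locally uniformly, and $\int\varphi\,(N-LF)\,dx\to0$ for every $\varphi\in L^1(\R)$.
\item[(c)] The measures $\nu_L$ converge vaguely to the Lebesgue measure, and $\nu_L([x,x+1])\le C$ for all $x\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:y} and $|s|\le1/2$. It implies that $x_n\to\infty$ and that $Z'/(2\pi L)\to\rho$ uniformly.

(b) Between two consecutive roots, $sZ'=-\pi(s^2)'$ has integral zero. So the integral of $sZ'$ over a fixed bounded interval $J$ is bounded, and $\int_Js\rho\,dx\to0$. The functions $\rho\mathbf{1}_J$ span a dense subspace of $L^1(\R)$, whence $\int\varphi s\,dx\to0$ for all $\varphi\in L^1(\R)$. It follows that $y=Q*s$ tends to zero pointwise, and locally uniformly because $y'$ is bounded. The claim on $N-LF=s-y$ follows by dominated convergence.

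(c) Vague convergence follows from (a), since $2\pi L/Z'\to1/\rho$ locally uniformly. Suppose that an interval of length $1$ contains $m$ roots, and let $x_j$ be one of them. It suffices to show that $m\le CZ'(x_j)$. For $\gamma>\pi/2$, this holds because $Z'(x_j)\ge m\min_{[0,1]}|K|$. For $\gamma\le\pi/2$, part (a) gives $m\le eL\rho(x_j)+C$, and we conclude by \eqref{eq:edge}.
\end{proof}

\section{Asymptotics of the Overlap}\label{sec:asymptotics}

Theorem~\ref{thm:overlap} and Lemma~\ref{lem:roots} give the exact formula
\begin{equation}\label{eq:exact}
\|\Psi\|_1^2=p'(0)^{-\odd}\,\frac{\det G^+}{\det G^-}\prod_{x_j>0}u(x_j).
\end{equation}
We treat the product and the ratio of determinants separately.

\subsection{The product}

\begin{lemma}\label{lem:product}
We have $\displaystyle\prod_{x_j>0}u(x_j)=\frac12\left(\frac{p'(0)}L\right)^{\odd}e^{\beta L+o(1)}$.
\end{lemma}

\begin{proof}
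We remove the singularity of $u$ by setting $g(x)\coloneqq\log(4u(x)\tanh^2x)$. This function is smooth, even and bounded, and $g'$ is integrable. By \eqref{eq:pair}, $e^{g(0)/2}=4/p'(0)$. Since
\[
\int_\R\log(4\tanh^2x)\,\rho(x)\,dx=\int_{-1/4}^{1/4}\log(4\sin^22\pi t)\,dt=0,
\]
we have $\int g\rho\,dx=2\beta$. Integration by parts and Lemma~\ref{lem:distribution}(b) yield
\[
\sum_{j=1}^ng(x_j)-2\beta L=-\int_\R g'\,(N-LF)\,dx\longrightarrow0.
\]
By the symmetry of the roots, this means that
\begin{equation}\label{eq:regularised}
\prod_{x_j>0}u(x_j)\prod_{x_j>0}4\sin^2(2\pi F(x_j))=\left(\frac{p'(0)}4\right)^{\odd}e^{\beta L+o(1)}.
\end{equation}

The Bethe equations read $q_j/L=F(x_j)-y(x_j)/L$. As $y$ is odd and $y,y'$ are bounded, we have $|y|\le C|F|$. Hence $q_j/L=F(x_j)(1+O(1/L))$ uniformly in $j$. The mean value theorem and the inequality $\cot t\le1/t$ on $(0,\pi/2)$ give, for large $L$,
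\[
\sum_{x_j>0}\left|\log\frac{\sin(2\pi F(x_j))}{\sin(2\pi q_j/L)}\right|\le\frac CL\sum_{x_j>0}\frac{|y(x_j)|}{F(x_j)}.
\]
The quotient $|y|/F$ is bounded and tends to zero uniformly on compact subsets of $(0,\infty)$. By Lemma~\ref{lem:distribution}(a), the right-hand side tends to zero. So we may replace the second product in \eqref{eq:regularised} by $\prod_{q_j>0}4\sin^2(\pi q_j/n)$. This classical product equals $2$ if $n$ is even and $n=L/2$ if $n$ is odd.
\end{proof}

\subsection{The ratio of determinants}

\begin{lemma}\label{lem:ratio}
We have $\det G^+/\det G^-=L^{\odd}(R+o(1))$.
\end{lemma}

\begin{proof}
Let $D$ be the diagonal matrix with entries $Z'(x_j)$, and write $G=D^{1/2}(\id+A)D^{1/2}$. Both $D$ and $A$ commute with $\Pi$, so
\[
\frac{\det G^+}{\det G^-}=Z'(0)^{\odd}\exp\tr\bigl(\Pi\log(\id+A)\bigr).
\]
Since $Z'(0)=L+O(1)$, we have to show that
\begin{equation}\label{eq:trace}
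\tr\bigl(\Pi\log(\id+A)\bigr)\longrightarrow\tfrac12\log(1+\hat\kappa(0))=\log R.
\end{equation}

We begin with the powers of $A$. For fixed $m\ge1$,
\[
\mu_m\coloneqq\tr(\Pi A^m)=\int_{\R^m}\kappa(t_1-t_2)\cdots\kappa(t_{m-1}-t_m)\,\kappa(t_m+t_1)\,d\nu_L(t_1)\cdots d\nu_L(t_m).
\]
The $m$ arguments of $\kappa$ define a linear change of variables of determinant $2$. As $|\kappa(x)|\le C/(1+x^2)$, the suprema of the modulus of the integrand over the unit cubes of the integer lattice are summable. By Lemma~\ref{lem:distribution}(c), we may therefore replace $\nu_L$ by the Lebesgue measure in the limit, and
\begin{equation}\label{eq:moments}
\mu_m\longrightarrow\tfrac12\hat\kappa(0)^m.
\end{equation}
The passage from powers to the logarithm depends on the sign of $K$.

\medskip\noindent\emph{The case $0\le\gamma\le\pi/2$.} Here $A$ is positive semidefinite. It is similar to a nonnegative matrix with row sums $\int\kappa(x_j-t)\,d\nu_L(t)\le C$. So its spectrum lies in a fixed interval $[0,C_0]$, where we take $C_0\ge1$.

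Let $A_0$ be obtained from $A$ by replacing the entry $(j,l)$ by zero unless $x_jx_l>0$. This matrix commutes with $\Pi$ and also has its spectrum in $[0,C_0]$. Since $\Pi$ exchanges its two diagonal blocks, $\tr(\Pi\varphi(A_0))=0$ whenever $\varphi(0)=0$. We apply Lidskii's inequality on both eigenspaces of $\Pi$. For $\varphi\in C^1[0,C_0]$ with $\varphi(0)=0$, this gives
\begin{equation}\label{eq:Lidskii}
|\tr(\Pi\varphi(A))|\le\|\varphi'\|_\infty\,\|A-A_0\|_{\mathrm{tr}},
\end{equation}
where $\|\cdot\|_{\mathrm{tr}}$ is the trace norm.

We claim that $\|A-A_0\|_{\mathrm{tr}}\le C$. The middle row and column, which are present for odd $n$, form a matrix of rank at most $2$ and of bounded norm. The rest of $A-A_0$ consists of two copies of
\[
A^\times\coloneqq\left(\frac{2\pi\,\kappa(x_j+x_l)}{\sqrt{Z'(x_j)Z'(x_l)}}\right)_{x_j,x_l>0}.
\]
By \eqref{eq:derivatives}, $|\kappa^{(i)}(x)|\le C(1+|x|)^{-2-i}$ for $i=0,1,2$. A smooth dyadic partition of unity thus yields $\kappa=\sum_{r\ge0}\kappa_r$, where the functions $x\mapsto4^r\kappa_r(2^rx)$ are supported in $[-2,2]$ and uniformly bounded in $C^2$. In particular, $\|\hat\kappa_r\|_1\le C4^{-r}$. For $x,x'>0$, we have
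\[
\kappa_r(x+x')=\frac1{2\pi}\int_\R\hat\kappa_r(\omega)\,\bigl(e^{-\ii\omega x}\mathbf{1}_{x\le2^{r+1}}\bigr)\bigl(e^{-\ii\omega x'}\mathbf{1}_{x'\le2^{r+1}}\bigr)\,d\omega.
\]
This represents $A^\times$ as a superposition of matrices of rank one. By Lemma~\ref{lem:distribution}(c),
\[
\|A^\times\|_{\mathrm{tr}}\le C\sum_{r\ge0}4^{-r}\,\nu_L([0,2^{r+1}])\le C,
\]
which proves the claim. We now approximate $\log(1+t)$ in $C^1[0,C_0]$ by polynomials without constant term. Since $\hat\kappa(0)\in[0,1]$, \eqref{eq:moments} and \eqref{eq:Lidskii} imply \eqref{eq:trace}.

\medskip\noindent\emph{The case $\pi/2<\gamma<\pi$.} Let $\mathsf{P}\coloneqq\id-D^{-1}G$. This matrix has the positive entries $|K(x_j-x_l)|/Z'(x_j)$. With $\mathbf{w}\coloneqq(p'(x_j))_j$ and the all-ones vector $\mathbf{1}$, we have $G\mathbf{1}=L\mathbf{w}$. So the row sums of $\mathsf{P}$ are smaller than $1$, and
\[
\tr\bigl(\Pi\log(\id+A)\bigr)=-\sum_{m\ge1}\frac{|\mu_m|}m,\qquad|\mu_m|=\tr(\Pi\mathsf{P}^m).
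\]
Since $-1<\hat\kappa(0)<0$, the limit \eqref{eq:trace} follows from \eqref{eq:moments} once we know that $\sum_m|\mu_m|\le C$.

Write $j^*\coloneqq n+1-j$. The number $|\mu_m|$ is the sum of the weights $\mathsf{P}_{j_0j_1}\cdots\mathsf{P}_{j_{m-1}j_m}$ of all sequences with $j_m=j_0^*$. Each such sequence has a step with $x_{j_{i-1}}x_{j_i}\le0$. The map $(j_0,\dots,j_m)\mapsto(j_1,\dots,j_m,j_1^*)$ is a weight-preserving bijection that shifts the positions of such steps cyclically. At the cost of a factor $m$, we may therefore assume that the first step is of this kind. By \eqref{eq:derivatives},
\[
|K(x-x')|\le Cp'(x)p'(x')\qquad\text{whenever }xx'\le0.
\]
Hence $|\mu_m|\le Cm\,\mathbf{w}^{\top}\mathsf{P}^{m-1}D^{-1}\mathbf{w}$. We sum over $m$ and use $(\id-\mathsf{P})^{-1}=G^{-1}D$ and $G^{-1}\mathbf{w}=\mathbf{1}/L$ to obtain
\[
\sum_{m\ge1}|\mu_m|\le C\,\mathbf{w}^\top G^{-1}DG^{-1}\mathbf{w}=\frac{C}{L^2}\sum_{j=1}^nZ'(x_j).
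\]
The right-hand side is bounded because $Z'\le CL$.
\end{proof}

We insert Lemmas~\ref{lem:product} and \ref{lem:ratio} into \eqref{eq:exact}. The factors that depend on the parity of $n$ cancel, and we arrive at \eqref{eq:l1}. Together with Lemma~\ref{lem:closest}, this proves Theorem~\ref{thm:main}.

\section{Special Values}\label{sec:values}

The integral $\beta$ has a closed form for free fermions, where we recover the value from \cite{WDMVG05,SMA10}, at $\Delta=1/2$, and for the Heisenberg antiferromagnet. We denote Catalan's constant by $\mathsf{G}$.

\begin{theorem}
Up to an error $o(1)$, the geometric entanglement $\mathcal{E}_L$ is equal to
\begin{align*}
&\left(1-\frac{2\mathsf{G}}{\pi\log2}\right)L+1&&\text{for }\Delta=0,\\
&\left(1-\frac12\log_23\right)L+\frac12\log_23&&\text{for }\Delta=\frac12,\\
&\left(1-\log_2\frac{\Gamma(1/4)}{\sqrt\pi\,\Gamma(3/4)}\right)L+\frac12&&\text{for }\Delta=1.
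\end{align*}
\end{theorem}

\begin{proof}
For $\gamma=\pi/2$, we have $u(x)=\coth^2(x/2)$. The substitution $t=\tanh(x/2)$ gives
\[
\beta=-\frac2\pi\int_0^1\frac{\log t}{1+t^2}\,dt=\frac{2\mathsf{G}}\pi.
\]
For $\gamma=0$, we subtract the case $a=0$ from the case $a=1/2$ of Malmsten's integral
\[
\frac1\pi\int_0^\infty\frac{\log(a^2+x^2/\pi^2)}{\cosh x}\,dx=\log2+2\log\frac{\Gamma(3/4+a/2)}{\Gamma(1/4+a/2)}.
\]
For general $\gamma>0$, we put $\alpha=2\gamma x/\pi$, so that
\[
u(x)=\frac{(\cosh\alpha+1)(\cosh\alpha-\cos\gamma)}{(\cosh\alpha-1)(\cosh\alpha+\cos\gamma)}.
\]
For $a,b\in[0,\pi]$, we have the standard transform
\[
\int_\R e^{\ii t\alpha}\log\frac{\cosh\alpha-\cos a}{\cosh\alpha-\cos b}\,d\alpha=2\pi\,\frac{\cosh((\pi-b)t)-\cosh((\pi-a)t)}{t\sinh\pi t}.
\]
Parseval's formula then gives
\[
\beta=\frac12\int_0^\infty\frac{\cosh\pi t-1+\cosh\gamma t-\cosh((\pi-\gamma)t)}{t\,\sinh\pi t\,\cosh\gamma t}\,dt.
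\]
At $\gamma=\pi/3$, this reduces after rescaling to
\[
\int_0^\infty\frac{\cosh2t-\cosh t}{t\sinh3t}\,dt=\log\frac{\cos(\pi/6)}{\cos(\pi/3)}=\frac12\log3.
\]
The constant terms follow from $R=1$, $2/\sqrt3$ and $\sqrt2$ for $\Delta=0$, $1/2$ and $1$, respectively.
\end{proof}

Numerically, the three coefficients of $L$ are approximately $0.1587$, $0.2075$ and $0.2608$.

\end{document}
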